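# Itô–Föllmer Calculus in Banach Spaces: Necessary and Sufficient Conditions for Transforming Quadratic Variations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the continuous maps $f(t,x)$, from a separable Banach space with the bounded approximation property into a separable Hilbert space, that preserve pathwise quadratic variation. We also prove that the finite 2-variation hypothesis in our $C^1$-transformation formula is necessary, path by path, in every Banach space. Finally, we find the exact range in which pointwise bounds on the time variation of $f$ suffice.

## 1. Introduction

Föllmer [6] showed that Itô's formula holds for a single path once its sums of squared increments converge suitably along a sequence of partitions. A basic question in the resulting calculus is which operations produce new paths of this kind. Composition with a $C^1$ function is the standard example. See Meyer [14] for semimartingales, Russo and Vallois [15] for calculus via regularization, and Sondermann [17] and Hirai [8] for paths in Euclidean spaces. Lowther [12] treated time-dependent Lipschitz functions of real Dirichlet processes. Ananova and Cont studied path-dependent functionals [1] and Sobolev classes adapted to a given path [2]. These works give sufficient conditions on the function, and we know of no earlier converse in the pathwise setting.

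The closest earlier result is Hirai's theorem in Banach spaces [10, Theorem 5.9], which builds on [9]. For $Y_t=f(t,X_t)$ and a uniform crossnorm $\alpha$, its conclusion is
$$
{}^\alpha[Y,Y]_t=\int_0^t D_xf(s-,X_{s-})^{\otimes2}\,\mathrm d\,{}^\alpha[X,X]^{\mathrm c}_s+\sum_{0<s\le t}(\Delta Y_s)^{\otimes2}. \tag{1.1}
$$
The path $X$ is assumed to have both quadratic variation and finite 2-variation along the partitions. The map $f$ has a norm-continuous derivative in $x$ and uniformly finite variation in $t$. The partitions satisfy a left-approximation condition and a further condition called (UC). Our aim is to determine how much of this is needed.

The paper is organized as follows. Section 2 fixes the notation. Section 3 contains two transformation formulae for càdlàg paths. Theorem 3.2 replaces finite variation in time by the vanishing of the squared time increments along $X$, and Corollary 3.3 removes (UC). Theorem 3.5 dispenses with norm continuity of the derivative and requires differentiability only almost everywhere along the path.

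Section 4 contains the main result, Theorem 4.1. Let $E$ be separable with the bounded approximation property, and let $F$ be a separable Hilbert space. A continuous map $f\colon[0,T]\times E\to F$ preserves quadratic variation **if and only if**

- it satisfies a local Lipschitz condition $(\mathrm L_\alpha)$ determined by the crossnorm;
- outside a countable set of times, it is strictly Gâteaux differentiable in $x$;
- its squared time increments vanish along every continuous curve.

No differentiability is assumed beforehand. In particular, a continuous map $\mathbb R^d\to\mathbb R^l$ preserves quadratic variation exactly when it is $C^1$. Between Hilbert spaces, the exact condition is strong continuity of the Gâteaux derivative. This admits nonlinear Nemytskii operators on $L^2$, which [10] excludes.

In Section 5 we prove that a path with tensor quadratic variation satisfies (1.1) for all maps admitted by Theorem 3.2 if and only if it has finite 2-variation. For the projective norm, this hypothesis can be deleted exactly when $E$ is isomorphic to a Hilbert space.

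Section 6 concerns maps that are $C^m$ in $x$ and for which the $p$-variation of $f(\cdot,x)$ is bounded for $x$ in compact sets. In dimension $d$, these assumptions imply (1.1) if and only if $p+d/m\le2$. The case $p=m=1$ is the hypothesis printed in [10, Definition 5.1]. Thus Hirai's theorem needs a correction when $d\ge2$: the variation should be measured in the supremum norm on compact sets, which is what its proof uses. The corrected theorem is contained in Corollary 3.3.

## 2. Settings

This section recalls the definitions of [9, 10] and collects some elementary tools.

Fix $T>0$. Let $E\ne\{0\}$, $F$, $E_1$, $F_1$ be real Banach spaces, and let $B\colon E\times E\to E_1$ and $B'\colon F\times F\to F_1$ be bounded bilinear maps. We write $B(v)=B(v,v)$. A partition $\pi$ of $[0,T]$ is a finite family of consecutive intervals $I={]r,s]}$, and $|\pi|$ is its mesh. Put $\delta X(I)=X_s-X_r$ and $\delta X_t(I)=X_{s\wedge t}-X_{r\wedge t}$.

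**Definition 2.1.** A càdlàg path $X$ in $E$ has *strong (weak) $B$-quadratic variation* $Q$ along $(\pi_n)$ if $Q$ is a càdlàg path of finite variation, $\Delta Q=B(\Delta X)$, and
$$\sum_{I\in\pi_n}B(\delta X_t(I))\longrightarrow Q_t$$
in norm (weakly) for every $t$. It has *finite 2-variation along $(\pi_n)$* if $\sup_n\sum_{I\in\pi_n}\|\delta X(I)\|^2<\infty$.

The continuous part of $Q$ is denoted by $Q^{\mathrm c}$. Throughout, $\alpha$ is a uniform crossnorm [16] and $W=E\widehat\otimes_\alpha E$. The choice $B=\otimes$ with values in $W$ gives the *$\alpha$-tensor quadratic variation* ${}^\alpha[X,X]$. For the projective norm we omit $\alpha$. If $F$ is a Hilbert space, $\operatorname{tr}$ is the bounded functional on $F\widehat\otimes F$ induced by the inner product.

The space $C^1_{\mathcal K}(E,F)$ consists of the Gâteaux differentiable maps whose derivative is norm continuous on compact sets. These are just the Fréchet $C^1$ maps. It carries the topology of uniform convergence of maps and derivatives on compact sets.

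For every càdlàg path and every $\eta>0$, there are points $0=u_0<\dots<u_l=T$ such that the path oscillates by at most $\eta$ on each $[u_{j-1},u_j[$. An interval $]r,s]$ containing no $u_j$ has both endpoints in one of these sets.

Suppose that $|\pi_n|\to0$. If $I_n\in\pi_n$ contains $u$, then $\delta X_t(I_n)\to\Delta X_u$ for all $t\ge u$. Subtracting the sums in Definition 2.1 at times $u<v$ therefore gives
$$
\sum_{I\in\pi_n,\ I\subset]u,v[}B(\delta X(I))\longrightarrow Q_{v-}-Q_u \tag{2.1}
$$
in the corresponding topology. The same observation shows that a path with finite 2-variation has square-summable jumps.

For a finite set $D\subset[0,T]$, let $\pi_n^D$ consist of the intervals of $\pi_n$ that miss $D$. For a vector-valued function $R$ of intervals, define
$$
\mathcal N(R)=\inf_D\limsup_{n\to\infty}\Big(\sum_{I\in\pi_n^D}\|R(I)\|^2\Big)^{1/2}.
$$
This is a pathwise version of the quantity in [12, Lemma 2.3]. The infimum is a decreasing limit as $D$ grows, so $\mathcal N$ satisfies the triangle inequality. Given $f\colon[0,T]\times E\to F$ and a path $Z$ in $E$, the *time increments of $f$ along $Z$* are
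$$H_Z({]r,s]})=f(s,Z_s)-f(r,Z_s).$$

A sequence $(\pi_n)$ *approximates $Z$ from the left* if $Z_{r_n}\to Z_{t-}$ whenever $t\in{]r_n,s_n]}\in\pi_n$ for all $n$. The next lemma reduces such sequences to sequences with vanishing mesh.

**Lemma 2.2.** Suppose that $(\pi_n)$ approximates a càdlàg path $Z$ from the left. There are refinements $\pi_n'$ with $|\pi_n'|\to0$ such that
$$\sup_t\Big\|\sum_{I\in\pi_n}\varphi(\delta Z_t(I))-\sum_{I\in\pi_n'}\varphi(\delta Z_t(I))\Big\|\longrightarrow0$$
for every map $\varphi$ that vanishes at $0$ and is Lipschitz on bounded sets.

*Proof.* Fix $\eta>0$. We claim that, for large $n$, every $]r,s]\in\pi_n$ longer than $3\eta$ has two properties: $Z$ is constant on $[r+\eta,s-\eta]$, and $\|Z_{r+\eta}-Z_r\|\le\eta^2$. Otherwise, take offending intervals along a subsequence, with $r_n\to a$ and $s_n\to b$. Then $Z_{u-}=\lim Z_{r_n}$ for all $u\in{]a,b[}$. Hence $Z$ equals this limit on $]a,b[$, a contradiction.

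In each long interval insert $r+\eta$, $s-\eta$, and enough points between them to make the mesh at most $3\eta$. Each of the at most $T/(3\eta)$ long intervals changes the sum by $O(\eta^2)$, uniformly in $t$. Let $\eta$ tend to zero sufficiently slowly with $n$. ∎

We also use the Mazur–Orlicz form of the Hahn–Banach theorem.

**Lemma 2.3.** Let $w_i$ be vectors in a normed space and $a_i$ real numbers. Suppose that $\sum p_ia_i\le C\|\sum p_iw_i\|$ for all finitely supported $p\ge0$. Then there is a functional $\ell$ with $\|\ell\|\le C$ and $\ell(w_i)\ge a_i$ for all $i$.

*Proof.* Take a linear minorant of the finite sublinear functional $w\mapsto\inf_p\{C\|w+\sum p_iw_i\|-\sum p_ia_i\}$. ∎

## 3. Transformation formulae

In this section we prove the sufficient conditions. Except in Corollary 3.3, we assume that $|\pi_n|\to0$.

### 3.1. Preliminaries

A *step function* is a function that is constant on each interval of some partition. For an operator-valued step function $\zeta$, put $(\zeta\delta X)({]r,s]})=\zeta_s(X_s-X_r)$.

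**Proposition 3.1.** Let $X$ have weak $B$-quadratic variation $Q$ and finite 2-variation, and let $Y$ be a càdlàg path in $F$. Suppose that step functions $(\zeta^k,\Phi^k)$ in $\mathcal L(E,F)\times\mathcal L(E_1,F_1)$ satisfy
$$\Phi^k_sB(v)=B'(\zeta^k_sv)\quad(v\in E),\qquad \mathcal N(\delta Y-\zeta^k\delta X)\to0.$$
Then the paths $C^k=\int_0^\cdot\Phi^k\,\mathrm dQ^{\mathrm c}$ converge in variation to a continuous path $C$. The path $Y$ has finite 2-variation and the weak $B'$-quadratic variation $C_t+\sum_{0<s\le t}B'(\Delta Y_s)$. This quadratic variation is strong if $Q$ is strong or if all $\Phi^k_s$ have finite rank.

*Proof.* We have $\mathcal N(\delta Y)<\infty$. Since $Y$ is bounded, it has finite 2-variation and hence square-summable jumps.

Let $\Sigma_n^D(R;a,b)$ be the sum of $B'(R(I))$ over the intervals $I\in\pi_n^D$ contained in $]a,b]$. If $D$ contains $a$, $b$ and the step points of $(\zeta^k,\Phi^k)$, then (2.1) gives
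$$
\Sigma_n^D(\zeta^k\delta X;a,b)\longrightarrow C^k_b-C^k_a+\sum_{s\in]a,b]\setminus D}B'(\zeta^k_s\Delta X_s). \tag{3.1}
$$
The convergence is weak, and it holds in norm under either additional assumption. The last sum tends to zero as $D$ grows. By the Cauchy–Schwarz inequality,
$$
\inf_D\limsup_n\sum_{I\in\pi_n^D}\|B'(R(I))-B'(R'(I))\|\le\|B'\|\,\mathcal N(R-R')\big(\mathcal N(R)+\mathcal N(R')\big). \tag{3.2}
$$

Take $R=\zeta^k\delta X$ and $R'=\zeta^l\delta X$, and apply (3.1) on the intervals of any fixed partition. By weak lower semicontinuity of the norm, the right side of (3.2) bounds the variation of $C^k-C^l$. Thus $(C^k)$ is Cauchy in variation.

Finally, if $t\in D$, then
$$\sum_{I\in\pi_n}B'(\delta Y_t(I))-\Sigma_n^D(\delta Y;0,t)\longrightarrow\sum_{s\in D\cap]0,t]}B'(\Delta Y_s)$$
in norm. Combine this with (3.1), and with (3.2) for $R=\delta Y$ and $R'=\zeta^k\delta X$. The assertion follows on letting first $n$, then $D$, then $k$ increase. ∎

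### 3.2. Main results of the section

**Theorem 3.2.** Let $X$ have strong (weak) $B$-quadratic variation $Q$ and finite 2-variation. Let $t\mapsto f(t,\cdot)$ be càdlàg in $C^1_{\mathcal K}(E,F)$, and let $\Phi$ be a càdlàg path in $\mathcal L(E_1,F_1)$ such that $\Phi_tB(v)=B'(D_xf(t,X_t)v)$ for all $t$ and $v$. If $\mathcal N(H_X)=0$, then $Y=f(\cdot,X)$ has finite 2-variation and the strong (weak) $B'$-quadratic variation
$$\int_0^t\Phi_{s-}\,\mathrm dQ^{\mathrm c}_s+\sum_{0<s\le t}B'(\Delta Y_s). \tag{3.3}$$

For tensor quadratic variations one takes $\Phi_t=D_xf(t,X_t)^{\otimes2}$ and obtains (1.1).

*Proof.* The closed convex hull $K$ of the range of $X$ is compact. Since evaluation on $K$ is jointly continuous, $Y$ and $\xi_t=D_xf(t,X_t)$ are càdlàg. The maps $D_xf(t,\cdot)|_K$ form a relatively compact family, so they have a common modulus of continuity $\omega$.

Choose $(u_j)$ so that $X$, $\xi$ and $\Phi$ oscillate by at most $1/k$ on each $[u_{j-1},u_j[$. Put $(\zeta^k,\Phi^k)=(\xi_{u_{j-1}},\Phi_{u_{j-1}})$ on $]u_{j-1},u_j]$. On intervals containing no $u_j$, the mean value inequality gives
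$$\|\delta Y-H_X-\zeta^k\delta X\|\le(\omega(1/k)+1/k)\|\delta X\|.$$
Also $\|\Phi^k_s-\Phi_{s-}\|\le1/k$. Now apply Proposition 3.1. ∎

**Corollary 3.3.** In Theorem 3.2, the assumptions $|\pi_n|\to0$ and $\mathcal N(H_X)=0$ may be replaced by the following:

1. $(\pi_n)$ approximates $(X,Y)$ from the left;
2. $t\mapsto f(t,\cdot)|_K$ has finite $p$-variation in $C(K,F)$, for some $p<2$ and some compact $K$ containing the range of $X$.

*Proof.* Lemma 2.2, applied to $Z=(X,Y)$, reduces the claim to vanishing mesh. Put $g_t=f(t,\cdot)|_K$. Then
$$\sum_{I\in\pi_n^D}\|H_X(I)\|^2\le\max_{I\in\pi_n^D}\|\delta g(I)\|^{2-p}\sum_{I\in\pi_n}\|\delta g(I)\|^p.$$
The maximum is arbitrarily small for a suitable $D$, because $g$ is càdlàg. ∎

The left-approximation hypothesis of [10, Theorem 5.9] implies condition 1 by [10, Lemma 5.8]. We next weaken the regularity in $x$.

**Definition 3.4.** Let $f\colon[0,T]\times E\to F$.

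(i) The map $f$ satisfies $(\mathrm L_\alpha)$ if, for every $(t,x)$ and $\varepsilon>0$, there are a neighbourhood $U$ of $(t,x)$ and $b^-,b^+\in W^*$ such that
$$\|f(s,y)-f(s,z)\|^2\le\varepsilon\|y-z\|^2+b^\pm\big((y-z)^{\otimes2}\big) \tag{3.4}$$
for $(s,y),(s,z)\in U$. Here $b^-$ is used for $s<t$, and $b^+$ for $s\ge t$.

(ii) For $h>0$ put $d_v(s,y,h)=h^{-1}(f(s,y+hv)-f(s,y))$. An operator $A\in\mathcal L(E,F)$ is the *strict Gâteaux derivative* of $f$ at $(t,x)$ if, for each $v\in E$, we have $d_v(s,y,h)\to Av$ as $(s,y,h)\to(t,x,0+)$.

Condition $(\mathrm L_\alpha)$ implies that $f$ is Lipschitz in $x$, uniformly in time, near each point. If $E$ is a Hilbert space and $\alpha$ is projective, the converse holds, with $b^\pm$ a multiple of the trace. For $E=F=\mathbb R$, the notion in (ii) appears in [12].

A separable space $E$ has the bounded approximation property exactly when there are finite-rank operators $P_k$ converging strongly to the identity.

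**Theorem 3.5.** Let $E$ and $(P_k)$ be as just described. Let $X$ have weak $\alpha$-tensor quadratic variation $Q$ and finite 2-variation, and let $\mu$ be the variation measure of $Q^{\mathrm c}$. Suppose that

1. $f$ satisfies $(\mathrm L_\alpha)$;
2. $f$ has a strict Gâteaux derivative $\xi_t$ at $(t,X_t)$ for $\mu$-almost every $t$;
3. $Y=f(\cdot,X)$ is càdlàg and $\mathcal N(H_X)=0$.

Then $Y$ has finite 2-variation and the strong projective tensor quadratic variation
$$[Y,Y]_t=\lim_{k\to\infty}\int_0^t(\xi_sP_k)^{\otimes2}\,\mathrm dQ^{\mathrm c}_s+\sum_{0<s\le t}(\Delta Y_s)^{\otimes2}. \tag{3.5}$$

The integrand maps $W$ into $F\widehat\otimes F$ through the finite-dimensional space $P_kE\otimes P_kE$. If $Q^{\mathrm c}$ has a Bochner density $q$ with respect to $\mu$, dominated convergence identifies the image of the limit in $F\widehat\otimes_\alpha F$ with $\int_0^t\xi_s^{\otimes2}q_s\,\mathrm d\mu(s)$. Such a density exists when $E$ is a Hilbert space and $\alpha$ is projective, since $W$ is then a separable dual space.

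*Proof.* Let $V=\sup_n\sum_{I\in\pi_n}\|\delta X(I)\|^2$ and $\lambda=\sup_k\|P_k\|$. Write $\delta Y=H_X+R_k+G_k$, where, for $I={]r,s]}$,
$$R_k(I)=f(r,X_s)-f(r,X_r+P_k\delta X(I)),\qquad G_k(I)=f(r,X_r+P_k\delta X(I))-f(r,X_r).$$
The closure $\Gamma$ of the graph of $X$ is compact. Hence $f$ is $L$-Lipschitz in $x$, for a single $L$, on all balls of some fixed radius centred on $\Gamma$. In particular $\|\xi_t\|\le L$.

*Step 1: The remainder $R_k$.* Given $\varepsilon$, cover $\Gamma$ by finitely many open neighbourhoods from $(\mathrm L_\alpha)$. Choose a subdivision $(u_j)$ that contains the time coordinates of their centres. By the Lebesgue number lemma, we can make the oscillation of $(t,X_t)$ on $[u_{j-1},u_j[$ so small that one neighbourhood contains both arguments of $f$ in $R_k(I)$, for all $k$ and all $I\subset{]u_{j-1},u_j[}$. A single form $b_j$ then applies to these intervals. By (3.4) and (2.1),
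$$\mathcal N(R_k)^2\le\varepsilon(1+\lambda)^2V+\sum_jb_j\big((1-P_k)^{\otimes2}(Q_{u_j-}-Q_{u_{j-1}})\big).$$
The operators $(1-P_k)^{\otimes2}$ are uniformly bounded and tend to zero on elementary tensors. They therefore tend to zero strongly on $W$. Since $\varepsilon$ is arbitrary, $\mathcal N(R_k)\to0$.

*Step 2: The finite-dimensional part $G_k$.* Fix $k$ and $\eta>0$. Choose $\beta\in E^*\otimes E^*\subset W^*$ with $\|P_kv\|^2\le\beta(v^{\otimes2})$ for all $v$.

Call $t\in{]0,T[}$ good if $X$ is continuous at $t$ and $\xi_t$ exists. The good times have full $\mu$-measure. At a good time, the Lipschitz bound makes the convergence of $d_v$ uniform on the unit sphere of $P_kE$. Thus there is an open interval $J_t\ni t$ such that
$$\|G_k(I)-\xi_tP_k\delta X(I)\|\le\eta\|\delta X(I)\|,\qquad\|(\xi_u-\xi_t)P_k\|\le\eta$$
for all $I\subset J_t$ and all good $u\in J_t$. In particular, $\xi P_k$ is norm continuous on the good set, so the integrals in (3.5) exist.

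Finitely many $J_t$ cover $[0,T]$ up to $\mu$-measure $\eta$. Their endpoints divide $[0,T]$ into pieces. Put $\zeta^k=\xi_tP_k$ on a piece whose interior lies in a selected $J_t$, and put $\zeta^k=0$ on the remaining pieces. On the latter, once $D$ is large enough, we have $\|G_k(I)\|^2\le L^2\beta(\delta X(I)^{\otimes2})$ for $I\in\pi_n^D$. Using (2.1) and letting $D$ exhaust the jumps, we obtain
$$\mathcal N(G_k-\zeta^k\delta X)^2\le\eta^2V+L^2\|\beta\|\eta.$$
Moreover, the integrals of $(\zeta^k)^{\otimes2}$ and $(\xi P_k)^{\otimes2}$ against $Q^{\mathrm c}$ differ by at most $c_k\eta$, where $c_k$ does not depend on $\eta$.

*Step 3: Conclusion.* Choose $\eta$ so that both errors in Step 2 are at most $1/k$. Then $\mathcal N(\delta Y-\zeta^k\delta X)\to0$. Proposition 3.1 applies with the finite-rank operators $\Phi^k=(\zeta^k)^{\otimes2}\colon W\to F\widehat\otimes F$. ∎

## 4. Maps preserving quadratic variation

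We now prove the converse. In this section $E$ is separable, $F$ is a separable Hilbert space, and $f\colon[0,T]\times E\to F$ is continuous.

We say that $f$ *preserves $\alpha$-quadratic variation* if the following holds. Whenever $|\pi_n|\to0$ and a continuous path $X$ has strong $\alpha$-tensor quadratic variation and finite 2-variation along $(\pi_n)$, the path $f(\cdot,X)$ has strong projective tensor quadratic variation along $(\pi_n)$. No formula for the limit is assumed.

**Theorem 4.1.** If $f$ preserves $\alpha$-quadratic variation, then it satisfies $(\mathrm L_\alpha)$ and the following two conditions.

**(D)** For all $t$ outside a countable set, $f$ has a strict Gâteaux derivative at $(t,x)$ for every $x\in E$.

**(T)** For every continuous path $Z$ in $E$, we have $\sum_{I\in\pi}\|H_Z(I)\|^2\to0$ as $|\pi|\to0$.

If $E$ has the bounded approximation property, these three conditions are also sufficient, and (3.5) holds.

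Sufficiency follows from Theorem 3.5, since $\mu$ has no atoms. We do not know whether the approximation property can be omitted there.

To prove necessity, we first pass from paths to finite configurations. Fix a continuous path $Z$ in $E$, a Borel probability measure $\nu$ on $[0,T]$, and a continuous path $q$ of finite variation in $W$ with $q_0=0$. A *chain* is a finite sequence $c=(t_i,x_i)$ from $(0,Z_0)$ to $(T,Z_T)$ with nondecreasing times. Put
$$S(c)=\sum_i\big(f(t_i,x_i)-f(t_{i-1},x_{i-1})\big)^{\otimes2}\in F\widehat\otimes F.$$
Call $c$ a *$\rho$-chain for $X$* if $\sum_i\|x_i-x_{i-1}\|^2<2$ and, for all $i$,
$$t_i-t_{i-1}<\rho,\qquad\|x_i-X_{t_i}\|<\rho,\qquad\Big\|\sum_{j\le i}(x_j-x_{j-1})^{\otimes2}-q_{t_i}\Big\|<\rho.$$

**Lemma 4.2.** Suppose that $f$ preserves $\alpha$-quadratic variation. There is a continuous path $X$, with the same endpoints as $Z$ and with $\nu(X=Z)>1/2$, such that
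$$\sup\{\|S(c)-S(c')\|:\ c,c'\text{ are }\rho\text{-chains for }X\}\longrightarrow0\qquad(\rho\to0). \tag{4.1}$$

*Proof.* Consider the continuous paths with the same endpoints as $Z$, with the metric $\|X-X'\|_\infty+\nu(X\ne X')$. This space is complete by Fatou's lemma.

Let $G_{\varepsilon,k}$ be the set of $X$ whose graph contains two $(1/k)$-chains $c,c'$ with strictly increasing times and $\|S(c)-S(c')\|>\varepsilon$. This set is open. Furthermore, $\bigcap_kG_{\varepsilon,k}=\emptyset$. Indeed, for a path $X$ in the intersection, list the two partitions for each $k$ in succession. Along the resulting sequence, $X$ has quadratic variation $q$ and finite 2-variation, while the sums for $f(\cdot,X)$ at time $T$ are not Cauchy.

Suppose that (4.1) fails for $X$. Then there is a rational $\varepsilon>0$ such that, for every $\rho$, two $\rho$-chains satisfy $\|S(c)-S(c')\|>\varepsilon$. All conditions on these chains are open. We can therefore perturb their interior times so that they lie in $]0,T[$, increase strictly along each chain, are pairwise distinct, and are not atoms of $\nu$.

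Add to $X$ narrow, disjointly supported tent functions taking the values $x_i-X_{t_i}$ at these times. This gives a path at distance less than $2\rho$ from $X$ whose graph contains both chains. Thus $X$ lies in the closure of every $G_{\varepsilon,k}$, and hence in the boundary of one of them. These boundaries are nowhere dense. By Baire's theorem, (4.1) holds for some $X$ at distance less than $1/2$ from $Z$. ∎

*Proof of necessity in Theorem 4.1.* We build chains from three kinds of moves.

- A *wait* is a step from $(r,z)$ to $(s,z)$. It has no spatial increment.
- A *slide* goes from $(s,y)$ to $(s,z)$ in many equal steps. Its sum of squared spatial increments can be made arbitrarily small.
- An *oscillation* consists of $2M$ steps back and forth between $(s,y)$ and $(s,y+hv)$, where $\|v\|=1$. Its *weight* is $w=2Mh^2$. It contributes $w$ to the sum of squared spatial increments, $wv^{\otimes2}$ to their tensor sum, and $w\,d_v(s,y,h)^{\otimes2}$ to $S$.

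To *follow $X$* means to take a fine partition and, for each of its intervals $]r,s]$, to slide at time $r$ to $X_s$ and wait there until $s$. An oscillation is inserted at a partition point by sliding to $y$, oscillating, and sliding back.

By the triangle inequality, every segment contains arbitrarily short subsegments whose difference quotient is at least as large in norm. On such subsegments, any prescribed weight can be approximated arbitrarily well.

*Step 1: Local Lipschitz continuity.* Fix $(t,x)$. Apply Lemma 4.2 with $Z\equiv x$, $q=0$, and $\nu$ the point mass at $t$. Then $X_t=x$.

If $f$ has no uniform Lipschitz bound in space near $(t,x)$, there are $(s_k,y_k,h_k)\to(t,x,0+)$ and unit vectors $v_k$ with $\|d_{v_k}(s_k,y_k,h_k)\|\ge k$. Follow $X$ and insert, on a suitable subsegment, one oscillation of weight between $1/k$ and $2/k$. We obtain $\rho_k$-chains $c_k$ with $\rho_k\to0$ and $\operatorname{tr}S(c_k)\ge k$, contrary to (4.1).

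Consequently $f(s,\cdot)$ is Lipschitz on each segment, and slides can also be made to contribute arbitrarily little to $S$.

*Step 2: The case $q=0$.* Let $X$ be given by Lemma 4.2 for $q=0$ and arbitrary $Z$ and $\nu$. We claim that
$$\sup\{\operatorname{tr}S(c):\ c\text{ is a }\rho\text{-chain for }X\}\longrightarrow0\qquad(\rho\to0). \tag{4.2}$$
Following $X$ produces $\rho$-chains for every $\rho$. By (4.1), $S(c)$ converges, uniformly over $\rho$-chains, to some $S_0$.

Fix $e\in F$. Divide each wait at $z$ into $M$ waits over which the continuous function $\langle f(\cdot,z),e\rangle$ has equal increments. This is the device behind Freedman's partitions with zero quadratic variation [7]; see also [4]. It divides the contribution of the waits to $(e\otimes e)(S(c))$ by $M$. Hence $(e\otimes e)(S_0)=0$ for every $e$. Summing over an orthonormal basis gives $\operatorname{tr}S_0=0$, which proves (4.2).

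*Step 3: Condition (T).* Suppose that $|\sigma_k|\to0$ and $\sum_{I\in\sigma_k}\|H_Z(I)\|^2\ge\varepsilon>0$. Let $\nu_k$ be the probability measure whose mass at the right endpoint of $I\in\sigma_k$ is proportional to $\|H_Z(I)\|^2$. Along a subsequence, $\nu_k$ converges weakly to some $\nu$. Apply Lemma 4.2 to $Z$, $\nu$ and $q=0$.

For $\rho>0$, the open set $O=\{t:\|X_t-Z_t\|<\rho/2\}$ has $\nu(O)>1/2$. Thus $\nu_k(O)>1/2$ for large $k$. During $]r,s]\in\sigma_k$, wait at $Z_s$ if $s\in O$ and at $X_s$ otherwise. Join these waits by slides. For large $k$ this is a $\rho$-chain with $\operatorname{tr}S\ge\varepsilon/2$, contrary to (4.2).

*Step 4: Condition $(\mathrm L_\alpha)$.* Fix $(t,x)$ and $\varepsilon$, and take $X$ as in Step 1. By (4.2), choose $\rho$ so that all $\rho$-chains have $\operatorname{tr}S\le\varepsilon$. Choose a relatively open interval $J\ni t$ and an open ball $O\ni x$ with $\|y-X_s\|<\rho$ for $(s,y)\in J\times O$.

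Let $(s_i,y_i,z_i)$ be a dense sequence in $J\times O\times O$ with distinct times and $y_i\ne z_i$. Put
$$v_i=\frac{z_i-y_i}{\|z_i-y_i\|},\qquad\theta_i=\frac{\|f(s_i,z_i)-f(s_i,y_i)\|}{\|z_i-y_i\|},\qquad w_i=1_{[s_i,T]}\,v_i^{\otimes2}.$$
Regard $w_i$ as an element of the space of bounded $W$-valued functions with the supremum norm.

Let $p\ge0$ be finitely supported, with $\sum p_i\le1$ and $\|\sum p_iw_i\|\le\rho/2$. Follow $X$. At each $s_i$ with $p_i>0$, insert an oscillation of weight close to $p_i$ on a subsegment of $[y_i,z_i]$ whose difference quotient has norm at least $\theta_i$. The partial tensor sums are close to convex combinations of $0$ and the values of $\sum p_iw_i$. We therefore obtain a $\rho$-chain, and so $\sum p_i\theta_i^2\le\varepsilon$. By homogeneity,
$$\sum p_i(\theta_i^2-\varepsilon)\le\frac{2\varepsilon}{\rho}\Big\|\sum p_iw_i\Big\|$$
for every finitely supported $p\ge0$.

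Lemma 2.3 gives a bounded functional $\ell$ with $\ell(w_i)\ge\theta_i^2-\varepsilon$. Define $b_s\in W^*$ by $b_s(u)=\ell(1_{[s,T]}u)$. For $r_0<\dots<r_l$ and $\|u_j\|\le1$,
$$\sum_j(b_{r_{j-1}}-b_{r_j})(u_j)=\ell\Big(\sum_j1_{[r_{j-1},r_j[}\,u_j\Big)\le\|\ell\|.$$
Thus $b$ has finite variation, and it has one-sided norm limits $b^\pm$ at $t$. If $t$ is $0$ or $T$, use the one available limit for both. After shrinking $J$, inequality (3.4) holds with $2\varepsilon$ for all our triples with $s_i\in J\setminus\{t\}$. Density and continuity extend it to all of $J\times O\times O$.

*Step 5: Condition (D).* Fix a unit vector $v$ and $\kappa>0$. Let $A$ be the closed set of points $(t,x)$ at which the norm oscillation of $d_v(s,y,h)$, as $(s,y,h)\to(t,x,0+)$, is at least $\kappa$. We claim that its projection on the time axis is countable.

Suppose not. A continuous real function with uncountable range on a Polish space is injective on some Cantor subset [11, §36.V]. Applied to the time projection, this shows that $A$ contains the graph of a continuous function on a Cantor set $K\subset[0,T]$. Extend that function to a continuous path $Z$. Let $\nu$ be an atomless probability measure on $K$, and put $q_t=\nu([0,t])v^{\otimes2}$. Take $X$ from Lemma 4.2.

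For $\Lambda\in(F\widehat\otimes F)^*$, define the bounded upper semicontinuous function
$$\varphi_\Lambda(t)=\limsup_{(s,y,h)\to(t,X_t,0+)}\Lambda\big(d_v(s,y,h)^{\otimes2}\big).$$
Given $\rho$, divide $[0,T]$ into finitely many intervals $J$ with $\nu(J)<\rho/2$. For each $J$ choose $(s,y,h)$ with $s\in J$, $y$ close to $X_s$, $h$ very small, and
$$\Lambda\big(d_v(s,y,h)^{\otimes2}\big)>\sup_{\operatorname{int}J}\varphi_\Lambda-\rho.$$
Follow $X$ and insert these oscillations with weights close to $\nu(J)$. By (T), the waits contribute arbitrarily little to $S$. We obtain a $\rho$-chain $c$ with $\Lambda(S(c))\ge\int\varphi_\Lambda\,\mathrm d\nu-2\rho$.

The limit $S_0$ supplied by (4.1) therefore satisfies $\Lambda(S_0)\ge\int\varphi_\Lambda\,\mathrm d\nu$. Apply this also to $-\Lambda$. It follows that $\Lambda(d_v^{\otimes2})$ converges at $(t,X_t)$ for $\nu$-almost every $t$, and that its limit has integral $\Lambda(S_0)$.

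Take $\Lambda=\operatorname{tr}$ and $\Lambda=e_j\otimes e_j$, where $(e_j)$ is an orthonormal basis of $F$. Almost everywhere,
$$\lim\|d_v\|^2\ge\sum_j\lim\langle d_v,e_j\rangle^2.$$
Both sides have integral $\operatorname{tr}S_0$, so equality holds almost everywhere. Each $\langle d_v,e_j\rangle$ is continuous, and $(s,y,h)$ approaches its limit through a base of connected sets. Hence convergence of $\langle d_v,e_j\rangle^2$ implies convergence of $\langle d_v,e_j\rangle$. Thus $d_v$ converges weakly without loss of norm, and so it converges in norm at $(t,X_t)$ for almost every $t$. This contradicts $(t,X_t)\in A$ on $K\cap\{X=Z\}$, and proves the claim.

Apply the claim to $\kappa=1/k$ and to a countable dense set of unit vectors. By Step 1 and homogeneity, outside one countable set of times the limit of $d_v$ exists at every $x$ for every $v\in E$. It is Lipschitz in $v$. It is also additive, because
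$$d_{v+w}(s,y,h)=d_v(s,y+hw,h)+d_w(s,y,h).$$
It is therefore a bounded linear operator, which proves (D). ∎

**Corollary 4.3.** Let $f\colon E\to F$ be continuous and independent of time.

(i) Let $E$ be a Hilbert space and $\alpha$ the projective norm. Then $f$ preserves quadratic variation if and only if it is Gâteaux differentiable and $x\mapsto Df(x)v$ is continuous for every $v$. For $\dim E<\infty$, this means that $f$ is $C^1$.

(ii) Let $E$ be reflexive, $F=\mathbb R$, and $\alpha$ the injective norm. Then $f$ preserves $\alpha$-quadratic variation if and only if it is Fréchet $C^1$.

*Proof.* A strict Gâteaux derivative that exists everywhere is strongly continuous. Conversely, a strongly continuous Gâteaux derivative is strict by the mean value formula. It is locally bounded by the uniform boundedness principle, applied along convergent sequences. This proves (i).

In (ii), sufficiency is Theorem 3.2. For necessity, let $y_k\to x$ and $\|v_k\|\le1$. Pass to a subsequence such that $w_k=v_k-v$ is weakly null for some $v$. By $(\mathrm L_\alpha)$, for every $\varepsilon$ there is $b\in W^*$ such that
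$$|Df(y_k)w_k|^2\le4\varepsilon+b(w_k^{\otimes2})$$
for large $k$. Every functional on the injective tensor product is integration against a finite measure on the product of the dual unit balls [16, Chapter 3]. Hence $b(w_k^{\otimes2})\to0$ by dominated convergence. Together with strong continuity of $Df$, this gives $(Df(y_k)-Df(x))v_k\to0$. Thus $Df$ is norm continuous. ∎

**Example 4.4.** Let $\varphi\in C^1(\mathbb R)$ have a bounded derivative. The map $f(x)=\varphi\circ x$ on $L^2(0,1)$ has the strongly continuous derivative $Df(x)v=(\varphi'\circ x)v$. By Theorem 3.5, the transformation formula holds for every càdlàg path with projective tensor quadratic variation. Changing $x$ on sets of small measure shows that $Df$ is not norm continuous unless $\varphi$ is affine.

## 5. Necessity of finite 2-variation

We now fix the path and vary the map. The space $E$ is again an arbitrary Banach space.

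For $f\colon[0,T]\times E\to\mathbb R$, put
$$w(f,\pi)=\Big(\sum_{]r,s]\in\pi}\sup_{x\in E}|f(s,x)-f(r,x)|^2\Big)^{1/2}.$$
Let $\mathcal A$ consist of the functions such that $f$ and its Fréchet derivative $D_xf$ are jointly continuous, $w(f,\pi)\to0$ as $|\pi|\to0$, and
$$\|f\|_{\mathcal A}=\|f\|_\infty+\|D_xf\|_\infty+\sup_\pi w(f,\pi)<\infty.$$
This is a Banach space. Its elements satisfy the hypotheses on $f$ in Theorem 3.2 for every $X$.

**Theorem 5.1.** Let $X$ be a càdlàg path in $E$ and $(\pi_n)$ any sequence of partitions. If $f(\cdot,X)$ has finite 2-variation along $(\pi_n)$ for every $f\in\mathcal A$, then so does $X$.

Consequently, if $|\pi_n|\to0$ and $X$ has weak $\alpha$-tensor quadratic variation, the following are equivalent:

1. $X$ has finite 2-variation;
2. (1.1) holds for all $f\in\mathcal A$;
3. $f(\cdot,X)$ has quadratic variation for all $f\in\mathcal A$.

The difficulty is that one real function must detect increments in many directions and at many scales. Time-independent Lipschitz functions need not detect even the total variation of a discontinuous path; see Stolyarov and Tyulenev [18]. The next lemma shows that Hölder dependence on time of order $1/2$ is enough for our purpose.

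We use Bourgain's theorem [3] in the following form [13, Section 15.7]. Every metric space with $n\ge2$ points admits a random nonempty subset $A$ such that
$$\mathbb E\,|d(x,A)-d(y,A)|\ge\frac{c\,d(x,y)}{\log n}\qquad\text{for all }x,y. \tag{5.1}$$
Its use for sums of Lipschitz increments appears in Farmer and Johnson [5]. Here and below, $c$ denotes positive absolute constants.

**Lemma 5.2.** Let $(x_i,y_i)$ be a finite sequence of pairs in a metric space $(M,d)$. Suppose that $a_i=d(x_i,y_i)\le1$ and $V=\sum a_i^2\ge2$, and put $\tau_i=V^{-1}\sum_{j\le i}a_j^2$. There is a function $g\colon\mathbb R\times M\to[-8,8]$ such that
$$|g(\tau,x)-g(\sigma,y)|\le d(x,y)+32|\tau-\sigma|^{1/2} \tag{5.2}$$
and
$$\mathcal E(g):=\sum_i|g(\tau_i,x_i)-g(\tau_i,y_i)|^2\ge\frac{c\sqrt V}{\log V}.$$

*Proof.* *Step 1: Cells.* Discard the indices with $a_i=0$, and call $a_i^2$ the weight of $i$. For $\omega\in[0,1]$, the cells of order $k\ge0$ are the intervals $\omega+4^{-k}[j,j+1[$ with $j\in\mathbb Z$. Any two cells are nested or disjoint. If $2^{-k-1}<a_i\le2^{-k}$, let $J(i)$ be the cell of order $k$ containing $\tau_i$.

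For uniformly distributed $\omega$, the point $\tau_i$ lies in the middle half of $J(i)$ with probability $1/2$. Fix $\omega$ so that such indices have total weight at least $V/2$, and discard the others. Let $\mathcal T$ be the set of cells $J(i)$ of the remaining indices, and put $\lambda=\sum_{J\in\mathcal T}|J|$.

For every cell $J$,
$$\sum_{i:\,J(i)\subset J}a_i^2\le2V|J|. \tag{5.3}$$
Indeed, the first such index has weight at most $|J|$, and the others together have weight at most $V|J|$ by the definition of $\tau_i$. In particular, at most $8V$ indices have $J(i)=J$.

We construct two functions. The first is effective when $\lambda$ is large, and the second when $\lambda$ is small.

*Step 2: One increment per cell.* Choose a residue class of orders modulo $6$ whose cells in $\mathcal T$ have total length at least $\lambda/6$. For each of these cells $J$, select one index $i$ with $J(i)=J$.

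Start with $g_{-1}=0$. If $\tau$ lies in a selected cell $J$ of order $k$, with selected index $i$, put $r(\tau)=8\cdot2^k\operatorname{dist}(\tau,\mathbb R\setminus J)$ and
$$g_k(\tau,x)=\operatorname{median}\big\{g_{k-1}(\tau,x)-r(\tau),\ \ g_{k-1}(\tau_i,x_i)+d(x,x_i),\ \ g_{k-1}(\tau,x)+r(\tau)\big\}.$$
For all other $\tau$, put $g_k=g_{k-1}$.

Taking a median preserves a common Lipschitz bound, and $r$ vanishes at the ends of $J$. Hence $g_k$ is $1$-Lipschitz in $x$ and $16\cdot2^k$-Lipschitz in $\tau$. Also $|g_k-g_{k-1}|\le4\cdot2^{-k}$. The final function $g$ therefore satisfies $|g|\le8$ and, for every $k\ge0$,
$$|g(\tau,x)-g(\sigma,x)|\le16\cdot2^k|\tau-\sigma|+8\cdot2^{-k}.$$
If $0<|\tau-\sigma|\le1$, choose $k$ with $2^{-k-1}<|\tau-\sigma|^{1/2}\le2^{-k}$. For larger differences, use $|g|\le8$. This gives (5.2).

For a selected index of order $k$ we have $r(\tau_i)\ge2a_i$. At both $(\tau_i,x_i)$ and $(\tau_i,y_i)$, the median therefore equals its second argument. Thus $g_k(\tau_i,y_i)-g_k(\tau_i,x_i)=a_i$. The later orders $k+6,k+12,\dots$ change this difference by at most $(8/63)2^{-k}$, so it remains at least $2^{-k}/4$. Consequently,
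$$\mathcal E(g)\ge\lambda/96. \tag{5.4}$$

*Step 3: Many increments in disjoint cells.* The depth of $J\in\mathcal T$ is the number of cells of $\mathcal T$ containing it. Cells of depth $j$ are disjoint. Their total length is nonincreasing in $j$, so it is at most $\lambda/j$.

By (5.3), the indices whose cell has depth at least $\lceil8\lambda\rceil$ have total weight at most $V/4$. The fewer than $8\lambda$ smaller depths thus carry weight at least $V/4$. Fix one depth carrying weight at least $V/(32\lambda)$.

Let $J$ have this depth. Apply (5.1) and Jensen's inequality to the at most $16V$ points $x_i,y_i$ with $J(i)=J$. We obtain a $1$-Lipschitz function $u=d(\cdot,A)$ on $M$ with
$$\sum_{J(i)=J}|u(x_i)-u(y_i)|^2\ge\frac{c}{\log^2V}\sum_{J(i)=J}a_i^2.$$
Put $h=|J|^{1/2}$. Since $|e^{\mathrm i\theta}-1|^2\ge\theta^2/2$ for $|\theta|\le1$, one of $h\sin(u/h)$ and $h\cos(u/h)$ retains at least a quarter of the left side. Call it $u_J$, and define
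$$g(\tau,x)=\sum_J\min\Big\{1,\frac{4\operatorname{dist}(\tau,\mathbb R\setminus J)}{|J|}\Big\}\,u_J(x),$$
where the sum is over the cells of the chosen depth.

Then $|g|\le1$ and $g$ is $1$-Lipschitz in $x$. Each term changes by at most $2|\tau-\sigma|^{1/2}$ between times $\tau$ and $\sigma$, and at most two terms change. Thus (5.2) holds, and
$$\mathcal E(g)\ge\frac{cV}{\lambda\log^2V}. \tag{5.5}$$
The larger of the bounds (5.4) and (5.5) is at least their geometric mean, which proves the lemma. ∎

*Proof of Theorem 5.1.* By scaling, assume that the range of $X$ has diameter at most $1$. The uniform boundedness principle gives a constant $C$ such that
$$\Big(\sum_{I\in\pi_n}|\delta f(\cdot,X)(I)|^2\Big)^{1/2}\le C\|f\|_{\mathcal A}$$
for all $n$ and all $f\in\mathcal A$.

Let $\pi_n$ have endpoints $t_0,\dots,t_l$, and suppose that $V=\sum_i\|X_{t_i}-X_{t_{i-1}}\|^2\ge2$. Norming functionals give a linear contraction $L\colon E\to\ell^l_\infty$ that preserves the norms of these increments. Apply Lemma 5.2 to the pairs $(LX_{t_{i-1}},LX_{t_i})$ in $M=\ell_\infty^l$. Let $\tau(t)$ be the piecewise linear function with $\tau(0)=0$ and $\tau(t_i)=\tau_i$.

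A mollification $\tilde g$ of $g$ satisfies the same bounds and has bounded derivatives. Hence $f(t,x)=\tilde g(\tau(t),Lx)$ belongs to $\mathcal A$, with $\|f\|_{\mathcal A}\le8+1+32$. Its time increments have $\ell^2$-norm at most $32$. Letting $\tilde g\to g$, we get
$$\mathcal E(g)^{1/2}\le41C+32.$$
By Lemma 5.2, $V$ is bounded independently of $n$. The stated equivalence now follows from Theorem 3.2. ∎

**Corollary 5.3.** The following are equivalent.

1. $E$ is isomorphic to a Hilbert space.
2. Whenever $|\pi_n|\to0$ and a continuous path $X$ in $E$ has strong projective tensor quadratic variation, $f(\cdot,X)$ has quadratic variation for all $f\in\mathcal A$.

*Proof.* Under condition 1, an equivalent inner product is a bounded functional on $E\widehat\otimes E$. Hence finite 2-variation is automatic, and Theorem 3.2 applies.

Suppose that condition 1 fails. Then no inequality $\sum\|v_i\|^2\le C\|\sum v_i^{\otimes2}\|$ holds for all finite families. Otherwise, Lemma 2.3 would give a bounded bilinear form with $b(v,v)\ge\|v\|^2$. So, for each $k$, there is a finite family with $\sum\|v_i\|^2=k$ and $\|\sum v_i^{\otimes2}\|\le1/k$.

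On $[2^{-k}T,2^{1-k}T]$, let $X$ traverse each loop $0\to v_i/k\to0$ linearly $k^2$ times. With $X_0=0$, the path is continuous. Let $\pi_k$ consist of $]0,2^{-k}T]$, the intervals of linearity of these loops, and a sufficiently fine subdivision of the rest. Along $(\pi_k)$, the projective tensor quadratic variation of $X$ is zero, while $\sum_{I\in\pi_k}\|\delta X(I)\|^2\ge2k$. By Theorem 5.1, condition 2 fails. ∎

## 6. Pointwise variation in time

In this section we determine when bounds on the individual paths $f(\cdot,x)$ imply the time condition of Theorem 3.2.

Let $m\ge1$ be an integer and $p\ge1$. Denote by $\mathcal V^{m,p}$ the class of maps $f$ with the following properties. Each $f(t,\cdot)$ is $C^m$. The maps $t\mapsto D^j_xf(t,\cdot)$, for $0\le j\le m$, are càdlàg for uniform convergence on compact sets. For every compact $K\subset E$,
$$\sup_{x\in K}\ \sup_\pi\sum_{]r,s]\in\pi}\|f(s,x)-f(r,x)\|^p<\infty.$$

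**Theorem 6.1.** Let $d=\dim E\in\{1,2,\dots,\infty\}$.

(i) If $p+d/m\le2$, then $\mathcal N(H_X)=0$ for every $f\in\mathcal V^{m,p}$, every càdlàg $X$, and every sequence with vanishing mesh. Thus $f\in\mathcal V^{m,p}$ may replace condition 2 of Corollary 3.3.

(ii) If $p+d/m>2$, there are a continuous real function $f\in\mathcal V^{m,p}$, a continuous path $X$, and partitions with $|\pi_k|\to0$ such that
$$\sum_{I\in\pi_k}\|\delta X(I)\|^2\to0,\qquad\sum_{I\in\pi_k}|\delta f(\cdot,X)(I)|^2\to\infty.$$

The idea of averaging in $x$ to prove (i) is due to Lowther in the case $d=m=p=1$ [12, Lemma 2.4].

*Proof.* (i) Identify $E$ with $\mathbb R^d$. Let $K$ be a closed ball containing the range of $X$, and let $K'$ be its closed $1$-neighbourhood. Choose a bounded kernel supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\dots,m-1$.

Let $g$ be a $C^m$ map and $M=\|g\|_{C^m(K')}$. Average $g$ against the kernel at scale $\rho\le1$. Taylor's formula and Hölder's inequality give
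$$\|g(x)\|\le C\rho^{-d/p}\|g\|_{L^p(K')}+C\rho^mM,\qquad x\in K,$$
with $C\ge1$. If $g(x)\ne0$, choose $\rho^m=\|g(x)\|/(2CM)$. This yields $\|g(x)\|^{p+d/m}\le C'M^{d/m}\int_{K'}\|g\|^p$. Since $p+d/m\le2$ and $\|g(x)\|\le M$,
$$\sup_K\|g\|^2\le C'M^{2-p}\int_{K'}\|g\|^p.$$

Apply this to $g=f(s,\cdot)-f(r,\cdot)$ and sum over $]r,s]\in\pi_n^D$. The sum of the integrals is bounded by hypothesis. The largest $M$ is arbitrarily small for a suitable $D$, because $f$ is càdlàg in $C^m(K')$. As $p<2$, we conclude that $\mathcal N(H_X)=0$.

(ii) We may assume that $E=\mathbb R^d$ with $d$ finite. In infinite dimension, compose with a projection onto a subspace of sufficiently large finite dimension. Fix a smooth $\psi$ supported in the open unit ball, with $0\le\psi\le\psi(0)=1$.

For $k\ge1$ and small $\rho<1/k$, put $h=\rho^m/k$ and $M=\lfloor(2^kh)^{-p}\rfloor$. Choose $2\rho$-separated points $z_1,\dots,z_L$ in the ball of radius $1/k$ about $0$, with $L\ge(2k\rho)^{-d}$. For fixed $k$ and small $\rho$, the number $LMh^2$ is at least a positive multiple of $\rho^{m(2-p)-d}$. The exponent is negative, so we can fix $\rho$ with $LMh^2\ge k$.

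Choose disjoint closed intervals $J_{k,1},\dots,J_{k,L}$ in the interior of $J_k=[2^{-k}T,2^{1-k}T]$. On $J_{k,l}$ put
$$X_t=z_l,\qquad f(t,x)=h\,\chi(t)\,\psi\Big(\frac{x-z_l}{\rho}\Big),$$
where $\chi$ moves linearly from $0$ to $1$ and back, $M$ times. At all other times put $f=0$. Let $X$ vanish at $0$ and at the endpoints of each $J_k$, and interpolate linearly elsewhere.

On $J_k$, both $\|X_t\|$ and $\|f(t,\cdot)\|_{C^m}$ are $O(1/k)$. Hence $X$ is continuous, and $t\mapsto f(t,\cdot)$ is continuous in $C^m$. For fixed $x$ and $k$, at most one of the bumps is nonzero at $x$. The $p$-variation seminorm of $1_{J_k}f(\cdot,x)$ is therefore at most $(2Mh^p)^{1/p}\le2^{1-k}$. Summing over $k$ shows that $f\in\mathcal V^{m,p}$.

Let $\pi_k$ consist of $]0,2^{-k}T]$, the intervals in $J_k$ on which $\chi$ passes between $0$ and $1$, and a sufficiently fine subdivision of the rest. Then $|\pi_k|\to0$, and the sums of squared increments of $X$ tend to zero. Those of $f(\cdot,X)$ are at least $2LMh^2\ge2k$. ∎

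**Remark 6.2.** For $p=m=1$ and $d\ge2$, the example in (ii) satisfies the printed hypotheses of [10, Theorem 5.9], but $f(\cdot,X)$ has no quadratic variation. Step 3 of the proof given there needs a bound on $\sum_I\sup_x\|\delta f(\cdot,x)(I)\|$, whereas the hypothesis bounds $\sup_x\sum_I\|\delta f(\cdot,x)(I)\|$. The stronger bound does hold for $f(t,x)=\tilde f(A_t,x)$, with $\tilde f$ Lipschitz on compact sets and $A$ of finite variation. That case is therefore unaffected by the example.
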